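\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\GC}{\Gamma_{\mathrm{C}}}
\newcommand{\GD}{\Gamma_{\mathrm{D}}}
\newcommand{\wD}{w_{\mathrm{D}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfu}{\mathsf{u}}
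\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\Jmp}{\mathrm{Jmp}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dH}{\,\mathrm{d}\mathscr{H}^{d-1}}
\newcommand{\JUMP}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\par\smallskip\noindent$\vartriangleright$ \textbf{#1}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[The adhesive-to-brittle limit for Visco-Energetic solutions]{A short proof of the adhesive-to-brittle limit for Visco-Energetic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi proved that \emph{Visco-Energetic} ($\VE$) solutions of a rate-independent system for adhesive contact converge, up to subsequences, to a $\VE$ solution of brittle delamination as the adhesive becomes rigid. We give an elementary and self-contained proof of this theorem. It rests on the fact that every jump transition can be replaced, up to a small error in its cost, by a finite chain of states whose length is bounded independently of the energy. Optimal transitions, reparameterizations, compactness for curves on varying domains, and the lower energy estimate of the general theory are not needed. The proof also shows that, at every time, the displacements converge strongly and their limit is at equilibrium.
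\end{abstract}
\maketitle

\noindent\textbf{Keywords:} Rate-independent systems, Visco-Energetic solutions, adhesive contact, brittle delamination, Evolutionary Gamma-convergence.

\section{Introduction}

This note concerns two elastic bodies glued along a surface $\GC$ and slowly pulled apart. Their state is a pair $(u,z)$, where $u$ is the displacement and $z:\GC\to[0,1]$ is the fraction of intact bonds. The displacement minimizes the stored energy at each time, while $z$ can only decrease, and does so rate-independently. In \emph{adhesive contact}, a displacement jump $\JUMP u$ across $\GC$ stores the surface energy density $\frac k2z|\JUMP u|^2$. In \emph{brittle delamination}, formally the case $k=\infty$, this term becomes the constraint $z\JUMP u=0$. The question is whether solutions of the first model converge to solutions of the second as $k\to\infty$. Since $z$ may be discontinuous in time, one first has to choose a weak notion of solution.

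\subsection{Energetic and Visco-Energetic solutions in brief}
\emph{Energetic} solutions \cite{MT04,MR15} are defined by a global stability condition and an energy balance, both involving a dissipation distance $\sfd$. Their behavior under $\Gamma$-convergence was studied in \cite{MRS08}. On that basis, \textsc{Roub\'i\v cek, Scardia \& Zanini} \cite{RSZ09} carried out the adhesive-to-brittle limit for them.

\emph{Visco-Energetic} solutions are due to \textsc{Minotti \& Savar\'e} \cite{MS18}. A viscous correction is added to $\sfd$ in the stability condition, so that long jumps are discouraged. In exchange, the energy balance contains an extra cost for each jump. This cost is an infimum over transitions defined on arbitrary compact subsets of $\R$, and it depends on the energy. It therefore changes with $k$, which is the main obstacle to the limit passage. See \cite{RS17} for the relation with Energetic and Balanced Viscosity solutions, and \cite{DRST24} for an application to crack growth.

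The adhesive-to-brittle limit for $\VE$ solutions was obtained by \textsc{Rossi} \cite[Thm.~6.1]{Ros19}, in a paper that also treats models of damage and plasticity, which we do not consider here. To our knowledge, hers is the only proof available. It adapts a method of \cite{RS17} and has four parts:
\begin{enumerate}
\item an optimal transition, whose existence is proved in \cite{MS18}, is inserted at each jump of each adhesive solution, and the countably many pieces are reparameterized and glued;
\item a limit transition is extracted by a compactness theorem for curves on Kuratowski-converging domains \cite[Thm.~5.4]{MS18}, and its cost is estimated term by term;
\item an argument with weak$^*$ limits of measures gives lower semicontinuity of the total dissipation, and hence one inequality in the energy balance;
\item the opposite inequality is taken from the general theory \cite[Prop.~3.8]{MS18}.
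\end{enumerate}

\subsection{Our result}
In \underline{\textbf{Theorem \ref{th:main}}} we prove Rossi's theorem, under the same hypotheses, without these four ingredients. We use only Korn's inequality, compactness of the trace, weak compactness, and Helly's theorem for real monotone functions. The viscous correction in the theorem is $h(\sfd)$ with $h(r)=o(r)$, and the total $\sfd$-dissipation is bounded. Hence short steps make a negligible total contribution, however many there are. We use this in two ways.
\begin{itemize}
\item[-] Every transition can be replaced by a chain of at most $2N$ of its states, with an error that vanishes as $N\to\infty$ and does not depend on the energy (Lemma \ref{l:chain}). So the limit passage at a jump involves only finitely many points of a compact metric space.
\item[-] Short jumps of a solution have a negligible total extra cost, uniformly in $k$ (Lemma \ref{l:small}). So the limit of the extra costs is a pure jump function, and we can pass to the limit in the energy balance as an \emph{equality}.
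\end{itemize}
We also obtain strong convergence and minimality of the displacements at every time. The statement in \cite{Ros19} has weak convergence, and minimality outside a negligible set of times.

Several ingredients are not new. The recovery sequence in Lemma \ref{l:static} is that of \cite{RSZ09}, and its use for the residual stability function is from \cite[Lemma~6.4]{Ros19}. Convergence of the energies along stable sequences is a standard argument, cf.\ \cite{MRS08}. Proposition \ref{p:cost}(1) is a result of \cite{MS18}, which we reprove. The plan of identifying the jumps of a limiting energy defect and then excluding a diffuse part is familiar from vanishing-viscosity analysis, see e.g.\ \cite{AR17}.

\head{Plan of the paper.} \underline{Section \ref{s:2}} describes the models and their $\VE$ solutions. The theorem is stated and proved in \underline{Section \ref{s:3}}.

\begin{notation}
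We write $\N=\{1,2,\dots\}$ and $\Nb=\N\cup\{\infty\}$, and agree that $\infty\cdot0=0$. A sum of nonnegative terms over an arbitrary set is the supremum of its finite partial sums. References to statements of \cite{Ros19} are to the arXiv version of March 2018.
\end{notation}

\section{Setup and definition of Visco-Energetic solutions}\label{s:2}

\subsection{The adhesive and the brittle systems}\label{ss:setup}
Let $d\in\{2,3\}$, and let $\Omega_+$, $\Omega_-$, and $\Omega=\Omega_+\cup\GC\cup\Omega_-$ be bounded Lipschitz domains in $\R^d$, where $\GC$ is the interface between $\Omega_+$ and $\Omega_-$, with unit normal $\nu$. The Dirichlet boundary $\GD\subset\partial\Omega$ satisfies $\mathscr H^{d-1}(\GD\cap\partial\Omega_\pm)>0$ and $\overline{\GD}\cap\overline{\GC}=\emptyset$. The Dirichlet datum and the load satisfy
\[
\wD\in \mathrm C^1([0,T];H^1(\Omega;\R^d)),\quad \wD|_{\GC}=0,\qquad \ell\in \mathrm C^1([0,T];H^1(\Omega{\setminus}\GC;\R^d)^*).
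\]
The elasticity tensor $\mathbb C$ is symmetric and positive definite, and $a_0,\kappa\in L^\infty(\GC)$ with $\kappa\ge\kappa_0>0$.

\head{Ambient space:} We set
\[
U:=\{u\in H^1(\Omega{\setminus}\GC;\R^d):u=0\text{ on }\GD\},\qquad Z:=\{z\in L^\infty(\GC):0\le z\le1\}.
\]
Let $\varepsilon(u)$ be the symmetric gradient. By Korn's inequality, $\|u\|^2:=\int_{\Omega\setminus\GC}\mathbb C\varepsilon(u):\varepsilon(u)\dd x$ defines a Hilbert norm on $U$ equivalent to the $H^1$-norm. The set $Z$ always carries the weak$^*$ topology. It is compact and metrizable, and inequalities between its elements are preserved in the limit.

\head{Energy functionals:} The bulk energy is
\[
\calQ(t,u):=\frac12\int_{\Omega\setminus\GC}\mathbb C\varepsilon(u{+}\wD(t)):\varepsilon(u{+}\wD(t))\dd x-\langle\ell(t),u{+}\wD(t)\rangle .
\]
It has the form $\frac12\|u\|^2+\langle L(t),u\rangle+q(t)$ with $L\in \mathrm C^1([0,T];U^*)$ and $q\in \mathrm C^1([0,T])$. Non-penetration is expressed by the closed convex cone $K:=\{u\in U:\JUMP u\cdot\nu\ge0\text{ on }\GC\}$. For $k\in\Nb$ and $u\in K$ let
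\[
\calE_k(t,u,z):=\calQ(t,u)+k\,\calB(u,z)-\int_{\GC}a_0z\dH,\qquad \calB(u,z):=\frac12\int_{\GC}z|\JUMP u|^2\dH,
\]
and let $\calE_k(t,u,z):=\infty$ for $u\notin K$. Finite values of $k$ give adhesive contact, and $k=\infty$ gives brittle delamination. The power $\partial_t\calE_k$ is the same for all $k$, namely
\[
\calP(t,u):=\langle\dot L(t),u\rangle+\dot q(t).
\]
Since $u\mapsto\JUMP u$ is compact from $U$ to $L^2(\GC;\R^d)$,
\begin{equation}\label{B-cont}
u_n\rightharpoonup u\text{ in }U,\quad z_n\to z\text{ in }Z\quad\Longrightarrow\quad\calB(u_n,z_n)\to\calB(u,z).
\end{equation}
The functional $\calE_k(t,\cdot,z)$ is strictly convex, lower semicontinuous, coercive, and finite at $0$. So it has a unique minimizer $\sfu_k(t,z)$. Its minimum value is the \emph{reduced energy} $\calI_k(t,z)$. Comparison with $u=0$ gives
\begin{equation}\label{bound}
\|\sfu_k(t,z)\|+|\calI_k(t,z)|\le C\qquad\text{for all }(k,t,z)\in\Nb\times[0,T]\times Z.
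\end{equation}

\head{Dissipation distance:} Let $m(z):=\int_{\GC}\kappa z\dH$ and $M:=m(1)$, so that $m:Z\to[0,M]$ is continuous. We set
\[
\sfd(z,z'):=m(z)-m(z')\ \text{ if }z\ge z',\qquad \sfd(z,z'):=\infty\ \text{ otherwise}.
\]

\head{Viscous correction:} This is $h(\sfd(z,z'))$, where $h\in \mathrm C([0,\infty))$ is nondecreasing and $h(r)/r\to0$ as $r\downarrow0$. The function $\omega(r):=\sup_{0<s\le r}h(s)/s$, with $\omega(0):=0$, is continuous and nondecreasing, and
\begin{equation}\label{short}
0\le r_i\le\eta,\quad\sum_ir_i\le M\quad\Longrightarrow\quad\sum_ih(r_i)\le\sum_ir_i\,\omega(r_i)\le M\omega(\eta).
\end{equation}
The \emph{residual stability function} is
\begin{equation}\label{residual}
\scrR_k:=\calI_k-\scrY_k,\qquad \scrY_k(t,z):=\inf_{z'\in Z,\ z'\le z}\big(\calI_k(t,z')+\sfd(z,z')+h(\sfd(z,z'))\big).
\end{equation}
It is finite and nonnegative. The state $z$ is called \emph{stable} at time $t$ if $\scrR_k(t,z)=0$.

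\subsection{Visco-Energetic solutions}
Let $\zeta^-\ge\zeta^+$ in $Z$. A \emph{transition} from $\zeta^-$ to $\zeta^+$ is a continuous nonincreasing map $\vartheta:E\to Z$ on a nonempty compact set $E\subset\R$, with $\vartheta(\min E)=\zeta^-$ and $\vartheta(\max E)=\zeta^+$. The \emph{holes} of $E$ are the bounded connected components of $\R\setminus E$. Given any function $\rho:Z\to[0,\infty)$, the \emph{$\rho$-cost} of $\vartheta$ is
\begin{equation}\label{cost}
\sum_{(s,s')\text{ hole of }E}h\big(\sfd(\vartheta(s),\vartheta(s'))\big)+\sum_{s\in E\setminus\{\max E\}}\rho(\vartheta(s)).
\end{equation}
We denote by $\Delta[\rho](\zeta^-,\zeta^+)$ its infimum over all transitions from $\zeta^-$ to $\zeta^+$. Sets $E$ with two points and with one point show that this is finite, and zero if $\zeta^-=\zeta^+$. The \emph{incremental jump cost} of the $k$-th system is
\[
\Delta_k(t,\zeta^-,\zeta^+):=\Delta[\scrR_k(t,\cdot)](\zeta^-,\zeta^+).
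\]

A nonincreasing curve $z:[0,T]\to Z$ belongs to $L^\infty(\GC{\times}(0,T))\cap\mathrm{BV}([0,T];L^1(\GC))$. It has one-sided limits $z(t\pm)$ in $L^1(\GC)$ and in $Z$, where $z(0-):=z(0)$ and $z(T+):=z(T)$. Its jump set $\rmJ_z:=\{t:z(t-)\ne z(t+)\}$ is at most countable. For $0\le\alpha\le\beta\le T$ we put
\begin{align*}
\Jmp_k(z;[\alpha,\beta])&:=\sum_{\alpha<t\le\beta}\Delta_k(t,z(t-),z(t))+\sum_{\alpha\le t<\beta}\Delta_k(t,z(t),z(t+)),\\
\Var_k(z;[\alpha,\beta])&:=\sfd(z(\alpha),z(\beta))+\Jmp_k(z;[\alpha,\beta]).
\end{align*}
Both quantities are additive on adjacent intervals.

\begin{definition}\label{def:VE}
Let $k\in\Nb$. A pair $(u,z)$, with $u:[0,T]\to U$ measurable and $z:[0,T]\to Z$ nonincreasing, is a \emph{$\VE$ solution for $\calE_k$} if it satisfies
\begin{itemize}
\item[-] the minimality condition $u(t)=\sfu_k(t,z(t))$ for all $t\in[0,T]$;
\item[-] the stability condition $\scrR_k(t,z(t))=0$ for all $t\in[0,T]\setminus\rmJ_z$;
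\item[-] for all $t\in[0,T]$, the energy-dissipation balance
\begin{equation}\label{balance}
\calI_k(t,z(t))+\Var_k(z;[0,t])=\calI_k(0,z(0))+\int_0^t\calP(s,u(s))\dd s.
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
This is the definition of \cite{MS18,Ros19}, written out for the present $\sfd$; the same is done for cracks in \cite{DRST24}. Indeed, a curve or a transition has finite $\sfd$-variation exactly when it is nonincreasing, and its variation is then the $\sfd$-distance between its end-points. For a nonincreasing transition, the $\sfd$-continuity required in those papers follows from the uniform continuity of $m\circ\vartheta$. Thus their jump cost $\mathsf c$ for the energy $\calE_k$ is $\sfd+\Delta_k$, and their augmented variation $\Var_{\sfd,\mathsf c}$ is $\Var_k$.
\end{remark}

We shall twice use the following fact. If $z$ is nonincreasing, $\alpha<\beta$, and $\eta>0$, there is a partition
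\begin{equation}\label{partition}
\alpha=t_0<\dots<t_p=\beta\quad\text{with}\quad r_i:=\sfd(z(t_{i-1}+),z(t_i-))\le\eta,\qquad\sum_{i=1}^p r_i\le M.
\end{equation}
As nodes one can take $\alpha$ and the finitely many distinct numbers $\sup\{t\in[\alpha,\beta]:\sfd(z(\alpha),z(t))\le j\eta\}$, $j\in\N$.

\section{The adhesive-to-brittle limit}\label{s:3}

\begin{theorem}\label{th:main}
In the setting of Section \ref{ss:setup}, let $z_0\in Z$ and, for each $k\in\N$, let $(u_k,z_k)$ be a $\VE$ solution for $\calE_k$ with $z_k(0)=z_0$. Then every sequence $k_j\to\infty$ has a subsequence, not relabeled, for which there is a $\VE$ solution $(u,z)$ for $\calE_\infty$ with $z(0)=z_0$,
\[
u\in L^\infty(0,T;H^1(\Omega{\setminus}\GC;\R^d)),\qquad z\in L^\infty(\GC{\times}(0,T))\cap\mathrm{BV}([0,T];L^1(\GC)),
\]
such that, for every $t\in[0,T]$,
\begin{subequations}\label{conv}
\begin{align}
&z_{k_j}(t)\to z(t)\quad\text{weakly$^*$ in }L^\infty(\GC),\label{conv-z}\\
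&u_{k_j}(t)\to u(t)\quad\text{strongly in }H^1(\Omega{\setminus}\GC;\R^d),\label{conv-u}\\
&\calE_{k_j}(t,u_{k_j}(t),z_{k_j}(t))\to\calE_\infty(t,u(t),z(t)),\label{conv-E}\\
&\Var_{k_j}(z_{k_j};[0,t])\to\Var_\infty(z;[0,t]).\label{conv-V}
\end{align}
\end{subequations}
\end{theorem}

As in \cite{Ros19}, the adhesive solutions are given (see \cite{MS18} for their existence), and $z_0$ need not be stable. The \emph{proof} is in Sec.~\ref{ss:proof}. It uses Proposition \ref{p:cost} on the jump cost, which is proved in Sec.~\ref{ss:chains}.

\subsection{Proof of Theorem \ref{th:main}}\label{ss:proof}
We begin with the static properties of the energies. In the next lemma the sequence $(k_n)$ may be constant, finite or infinite.

\begin{lemma}\label{l:static}
Let $(k_n,t_n,\zeta_n)\to(k,t,\zeta)$ in $\Nb\times[0,T]\times Z$. Then:
\begin{enumerate}
\item $\liminf_n\calI_{k_n}(t_n,\zeta_n)\ge\calI_k(t,\zeta)$;
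\item if $\calI_{k_n}(t_n,\zeta_n)\to\calI_k(t,\zeta)$, then $\sfu_{k_n}(t_n,\zeta_n)\to\sfu_k(t,\zeta)$ strongly in $U$;
\item $\liminf_n\scrR_{k_n}(t_n,\zeta_n)\ge\scrR_k(t,\zeta)$;
\item if $\scrR_{k_n}(t_n,\zeta_n)=0$ for all $n$, then $\scrR_k(t,\zeta)=0$ and $\calI_{k_n}(t_n,\zeta_n)\to\calI_k(t,\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{bound}, it suffices to prove (1) and (2) along subsequences for which $v_n:=\sfu_{k_n}(t_n,\zeta_n)$ converges weakly to some $v\in K$. Then
\[
\liminf_n\|v_n\|^2\ge\|v\|^2,\qquad\liminf_nk_n\calB(v_n,\zeta_n)\ge k\,\calB(v,\zeta).
\]
The second inequality is trivial if $\calB(v,\zeta)=0$, and follows from \eqref{B-cont} otherwise. The other terms of the energy converge. Hence $\liminf_n\calI_{k_n}(t_n,\zeta_n)\ge\calE_k(t,v,\zeta)\ge\calI_k(t,\zeta)$, which is (1). Under the hypothesis of (2) these are equalities. This forces $v=\sfu_k(t,\zeta)$ and $\|v_n\|\to\|v\|$, and (2) follows.

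Next, fix $\zeta'\le\zeta$ in $Z$ and put $v':=\sfu_k(t,\zeta')$. Following \cite{RSZ09}, let $\lambda:=\zeta'/\zeta$ where $\zeta>0$ and $\lambda:=0$ elsewhere, and set $\zeta_n':=\lambda\zeta_n$. Then $0\le\zeta'_n\le\zeta_n$ and $\zeta_n'\to\zeta'$, so $\sfd(\zeta_n,\zeta_n')\to\sfd(\zeta,\zeta')$. Moreover, $k_n\calB(v',\zeta_n')\to k\,\calB(v',\zeta')$. This is clear for $k<\infty$. For $k=\infty$ both sides vanish, because $\JUMP{v'}=0$ a.e.\ on $\{\zeta'>0\}=\{\lambda>0\}$. Therefore
\[
\calI_{k_n}(t_n,\zeta_n')\le\calE_{k_n}(t_n,v',\zeta_n')\to\calI_k(t,\zeta').
\]
Using $\zeta_n'$ as a competitor in \eqref{residual}, and then taking the infimum over $\zeta'$, we get
\[
\limsup_n\scrY_{k_n}(t_n,\zeta_n)\le\scrY_k(t,\zeta)\le\calI_k(t,\zeta).
\]
Together with (1), this gives (3) and (4).
\end{proof}

In particular, let $k\in\Nb$, and let $z$ be a nonincreasing curve with $\scrR_k(s,z(s))=0$ for all $s$ outside a countable set $\rmJ$. Then (4) yields
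\begin{equation}\label{sides}
\scrR_k(t,z(t\pm))=0,\qquad\lim_{s\to t\pm,\ s\notin\rmJ}\calI_k(s,z(s))=\calI_k(t,z(t\pm)),
\end{equation}
where $t<T$ for the sign $+$, and $t>0$ for the sign $-$.

\begin{lemma}\label{l:small}
Let $(u,z)$ be a $\VE$ solution for $\calE_k$, and let $\alpha<\beta$ lie in $[0,T]\setminus\rmJ_z$. Then
\[
\Jmp_k(z;[\alpha,\beta])\le r\,\omega(r),\qquad\text{where }r:=\sfd(z(\alpha),z(\beta)).
\]
\end{lemma}

\begin{proof}
Fix $t\in(\alpha,\beta)$ and put $r_t:=\sfd(z(t-),z(t+))$. For $s<t<s'$, the contribution of $t$ to $\Jmp_k$ is at most
\[
\Jmp_k(z;[s,s'])=\calI_k(s,z(s))-\calI_k(s',z(s'))-\sfd(z(s),z(s'))+\int_s^{s'}\calP(\tau,u(\tau))\dd\tau,
\]
where we used \eqref{balance}. Let $s,s'\to t$ outside $\rmJ_z$. By \eqref{sides}, the right-hand side tends to $\calI_k(t,z(t-))-\calI_k(t,z(t+))-r_t$. Since $z(t-)$ is stable at time $t$, this is at most $h(r_t)\le r_t\,\omega(r)$. Now sum over $t$, noting that $\sum_tr_t\le r$ and that $\alpha$ and $\beta$ contribute nothing.
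\end{proof}

We need two properties of the jump cost.

\begin{proposition}\label{p:cost}
Let $t\in[0,T]$ and $\zeta^-\ge\zeta^+$ in $Z$.
\begin{enumerate}
\item We have $\calI_\infty(t,\zeta^-)-\calI_\infty(t,\zeta^+)-\sfd(\zeta^-,\zeta^+)\le\Delta_\infty(t,\zeta^-,\zeta^+)$.
\item Let $(u_k,z_k)$ be $\VE$ solutions for $\calE_k$. Suppose that $k_n\to\infty$, that the times $\alpha_n<\beta_n$ both tend to $t$, and that $z_{k_n}(\alpha_n)\to\zeta^-$ and $z_{k_n}(\beta_n)\to\zeta^+$. Then
\[
\Delta_\infty(t,\zeta^-,\zeta^+)\le\liminf_n\Jmp_{k_n}(z_{k_n};[\alpha_n,\beta_n]).
\]
\end{enumerate}
\end{proposition}

We now give the \underline{\textbf{proof of Theorem \ref{th:main}}}. Set
\[
f_k(t):=\Jmp_k(z_k;[0,t]).
\]
In Steps 1 and 2 we obtain an energy balance that contains a limit $f$ of these functions. In Steps 3 and 4 we show that $f(t)=\Jmp_\infty(z;[0,t])$. Throughout, $k$ runs along $(k_j)$ or along the subsequence extracted in Step 1.

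\step{Step 1 (compactness):} The functions $f_k$ are nondecreasing, and uniformly bounded by \eqref{bound} and \eqref{balance}. For $0\le\varphi\in L^1(\GC)$, the functions $t\mapsto\int_{\GC}\varphi z_k(t)\dH$ are nonincreasing and uniformly bounded. Let $\varphi$ range over a countable dense subset of the nonnegative functions in $L^1(\GC)$. Helly's theorem and a diagonal argument give a subsequence along which
\[
f_k(t)\to f(t)\quad\text{and}\quad z_k(t)\to z(t)\text{ in }Z\qquad\text{for all }t\in[0,T].
\]
Here $f$ is nondecreasing with $f(0)=0$, and $z$ is nonincreasing with $z(0)=z_0$. This proves \eqref{conv-z}. We \emph{define} $u(t):=\sfu_\infty(t,z(t))$, so that minimality holds at every time.

\step{Step 2 (stability and a preliminary balance):} The set $\rmJ:=\bigcup_k\rmJ_{z_k}$ is countable. For $t\notin\rmJ$, parts (4) and (2) of Lemma \ref{l:static} give
\[
\scrR_\infty(t,z(t))=0,\qquad\calI_k(t,z_k(t))\to\calI_\infty(t,z(t)),\qquad u_k(t)\to u(t).
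\]
Thus $u$ is measurable, and it is bounded by \eqref{bound}. Also, \eqref{sides} applies to $z$ with $k=\infty$. In particular, $z(t)$ is stable at every $t\notin\rmJ_z$.

At the initial time, $\calI_k(0,z_0)\to\calI_\infty(0,z_0)$ by Lemma \ref{l:static}(1) and the inequality $\calI_k\le\calI_\infty$. The integrals of the power converge by dominated convergence. So \eqref{balance} shows that $e(t):=\lim_k\calI_k(t,z_k(t))$ exists for every $t\in[0,T]$, and that
\begin{equation}\label{pre-balance}
e(t)+\sfd(z_0,z(t))+f(t)=\calI_\infty(0,z_0)+\int_0^t\calP(s,u(s))\dd s.
\end{equation}
We know that $e(t)\ge\calI_\infty(t,z(t))$, with equality for $t=0$ and for $t\notin\rmJ$. By \eqref{pre-balance}, $e$ has one-sided limits, and \eqref{sides} identifies them as $e(t\pm)=\calI_\infty(t,z(t\pm))$.

\step{Step 3 (the jumps of $f$):} Let $t\in(0,T]$ and take $\alpha_n<t$ with $\alpha_n\to t$. Since $Z$ is metrizable, we can choose $k_n\to\infty$ so fast that $z_{k_n}(\alpha_n)\to z(t-)$ and $f_{k_n}(\alpha_n)\to f(t-)$. We apply, in this order, Proposition \ref{p:cost}(2) with $\beta_n=t$, the identity \eqref{pre-balance}, and Proposition \ref{p:cost}(1):
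\begin{align*}
\Delta_\infty(t,z(t-),z(t))&\le f(t)-f(t-)\\
&=\calI_\infty(t,z(t-))-e(t)-\sfd(z(t-),z(t))\\
&\le\Delta_\infty(t,z(t-),z(t))+\calI_\infty(t,z(t))-e(t).
\end{align*}
Since $e(t)\ge\calI_\infty(t,z(t))$, equality holds throughout. Hence $f(t)-f(t-)=\Delta_\infty(t,z(t-),z(t))$ and, as the case $t=0$ is already known,
\begin{equation}\label{e=I}
e(t)=\calI_\infty(t,z(t))\qquad\text{for all }t\in[0,T].
\end{equation}
For $t\in[0,T)$ we argue in the same way with $\alpha_n=t$ and $\beta_n\downarrow t$. Using \eqref{e=I}, we get
\begin{align*}
\Delta_\infty(t,z(t),z(t+))&\le f(t+)-f(t)\\
&=\calI_\infty(t,z(t))-\calI_\infty(t,z(t+))-\sfd(z(t),z(t+))\le\Delta_\infty(t,z(t),z(t+)).
\end{align*}
Thus $\Jmp_\infty(z;[0,t])$ is exactly the sum of the jumps of $f|_{[0,t]}$. In particular, it is at most $f(t)$.

\step{Step 4 ($f$ grows only by jumps):} Letting $k\to\infty$ in Lemma \ref{l:small}, we find
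\[
f(\beta)-f(\alpha)\le r\,\omega(r),\qquad r=\sfd(z(\alpha),z(\beta)),\qquad\text{for all }\alpha<\beta\text{ outside }\rmJ.
\]
Fix $t>0$ and $\eta>0$, and take a partition \eqref{partition} of $[0,t]$. Letting $\alpha\downarrow t_{i-1}$ and $\beta\uparrow t_i$ outside $\rmJ$ gives $f(t_i-)-f(t_{i-1}+)\le r_i\,\omega(r_i)$. We sum over $i$ and add the jumps of $f|_{[0,t]}$ at the nodes. By \eqref{short} and Step 3,
\[
f(t)\le M\omega(\eta)+\Jmp_\infty(z;[0,t]).
\]
Letting $\eta\downarrow0$, we conclude that $f(t)=\Jmp_\infty(z;[0,t])$.

This identity gives \eqref{conv-V}. Together with \eqref{e=I}, it turns \eqref{pre-balance} into the balance \eqref{balance} for $k=\infty$. Hence $(u,z)$ is a $\VE$ solution for $\calE_\infty$. Finally, \eqref{e=I} is \eqref{conv-E}, and it implies \eqref{conv-u} by Lemma \ref{l:static}(2). \qed

\subsection{Proof of Proposition \ref{p:cost}}\label{ss:chains}
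A \emph{chain} from $\zeta^-$ to $\zeta^+$ is a finite sequence $\zeta^-=\zeta_0\ge\zeta_1\ge\dots\ge\zeta_p=\zeta^+$ in $Z$, with $p\ge0$. It is a transition on $E=\{0,\dots,p\}$, and its $\rho$-cost is
\[
\sum_{i=0}^{p-1}\big(h(\sfd(\zeta_i,\zeta_{i+1}))+\rho(\zeta_i)\big).
\]
The point of the next lemma is that neither the length of the chain nor the error depends on $\rho$.

\begin{lemma}\label{l:chain}
Let $\rho:Z\to[0,\infty)$, $\zeta^-\ge\zeta^+$, and $N\in\N$. There is a chain from $\zeta^-$ to $\zeta^+$ with at most $2N$ states whose $\rho$-cost is at most
\[
\Delta[\rho](\zeta^-,\zeta^+)+\epsilon_N,\qquad\text{where }\epsilon_N:=1/N+M\omega(M/N).
\]
\end{lemma}

\begin{proof}
Take a transition $\vartheta:E\to Z$ with $\rho$-cost at most $\Delta[\rho](\zeta^-,\zeta^+)+1/N$. The compact sets
\[
E_j:=\{s\in E:(j-1)M/N\le m(\vartheta(s))\le jM/N\},\qquad j=1,\dots,N,
\]
cover $E$. List the minima and the maxima of the nonempty ones as $s_0<\dots<s_p$. There are at most $2N$ of these points, with $s_0=\min E$ and $s_p=\max E$. Put $\zeta_i:=\vartheta(s_i)$.

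The terms $\rho(\zeta_i)$, $i<p$, occur in the second sum in \eqref{cost}. If $(s_i,s_{i+1})$ is a hole of $E$, then $h(\sfd(\zeta_i,\zeta_{i+1}))$ occurs in the first sum. Otherwise $(s_i,s_{i+1})$ meets some $E_j$. It contains neither $\min E_j$ nor $\max E_j$, so $\min E_j\le s_i<s_{i+1}\le\max E_j$, and monotonicity gives $\sfd(\zeta_i,\zeta_{i+1})\le M/N$. By \eqref{short}, the terms $h(\sfd(\zeta_i,\zeta_{i+1}))$ of this second kind add up to at most $M\omega(M/N)$.
\end{proof}

Since $\epsilon_N\to0$, the quantity $\Delta[\rho]$ is the infimum of the $\rho$-cost over chains. Costs add when chains are concatenated, so $\Delta[\rho]$ satisfies the triangle inequality.

\step{Proof of (1):} By \eqref{residual}, each step of a chain satisfies
\[
\calI_\infty(t,\zeta_i)-\calI_\infty(t,\zeta_{i+1})-\sfd(\zeta_i,\zeta_{i+1})\le h(\sfd(\zeta_i,\zeta_{i+1}))+\scrR_\infty(t,\zeta_i).
\]
Sum over $i$ and take the infimum over all chains from $\zeta^-$ to $\zeta^+$.

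\step{Proof of (2):} Write $y_n:=z_{k_n}$ and
\[
\gamma_n:=\Jmp_{k_n}(y_n;[\alpha_n,\beta_n]),\qquad\rho_n(\zeta):=\inf_{s\in[\alpha_n,\beta_n]}\scrR_{k_n}(s,\zeta).
\]
We first show that, for each $n$,
\begin{equation}\label{freeze}
\Delta[\rho_n](y_n(\alpha_n),y_n(\beta_n))\le\gamma_n.
\end{equation}
Take a partition \eqref{partition} of $[\alpha_n,\beta_n]$ for the curve $y_n$, and apply the triangle inequality along
\[
y_n(t_0)\ge y_n(t_0+)\ge y_n(t_1-)\ge y_n(t_1)\ge\dots\ge y_n(t_p-)\ge y_n(t_p).
\]
Since $\Delta[\rho_n]\le\Delta_{k_n}(t_i,\cdot,\cdot)$, the jumps at the nodes contribute at most $\gamma_n$ in total. By \eqref{sides} we have $\rho_n(y_n(t_{i-1}+))=0$, so the one-step chain from $y_n(t_{i-1}+)$ to $y_n(t_i-)$ costs $h(r_i)$. By \eqref{short}, these steps contribute at most $M\omega(\eta)$. Letting $\eta\downarrow0$ proves \eqref{freeze}.

Now fix $N$. Lemma \ref{l:chain} and \eqref{freeze} give chains $\zeta_0^n\ge\dots\ge\zeta^n_{p_n}$ from $y_n(\alpha_n)$ to $y_n(\beta_n)$, with $p_n<2N$ and with $\rho_n$-cost at most $\gamma_n+\epsilon_N$. Let $\gamma:=\liminf_n\gamma_n$. As $Z$ is compact, we can pass to a subsequence along which $\gamma_n\to\gamma$, $p_n=p$ is constant, and $\zeta_i^n\to\zeta_i$ for $i=0,\dots,p$. Then $(\zeta_i)$ is a chain from $\zeta^-$ to $\zeta^+$, and
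\[
h(\sfd(\zeta_i^n,\zeta_{i+1}^n))\to h(\sfd(\zeta_i,\zeta_{i+1})),\qquad\liminf_n\rho_n(\zeta_i^n)\ge\scrR_\infty(t,\zeta_i).
\]
The last inequality is Lemma \ref{l:static}(3), applied at times in $[\alpha_n,\beta_n]$ that realize the infimum $\rho_n(\zeta_i^n)$ up to $1/n$. Consequently,
\[
\Delta_\infty(t,\zeta^-,\zeta^+)\le\sum_{i=0}^{p-1}\big(h(\sfd(\zeta_i,\zeta_{i+1}))+\scrR_\infty(t,\zeta_i)\big)\le\gamma+\epsilon_N.
\]
Letting $N\to\infty$ completes the proof. \qed

\end{document}
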